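\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Sep}{Sep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{{\bf A $k$-SET THEOREM\\ FOR ORIENTED MATROIDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an acyclic oriented matroid of rank $d+1$ on $n$ elements has
$O(n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil-\eps})$ $k$-sets, where $\eps>0$
depends only on $d$. In rank at least five, no bound $o(n^d)$ seems to have
been known without assuming realizability. The proof uses hyperline sequences
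and shortest paths between topes. For point sets, it gives a power saving on
the number of halving hyperplanes in every dimension without the coloured
Tverberg theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many counting problems about point sets and hyperplane arrangements depend only
on an oriented matroid (see~\cite{bjorner}). By the topological representation
theorem of Folkman and Lawrence~\cite{folkman}, such a problem can be posed
for arrangements of oriented pseudospheres. Bokowski, King, Mock and
Streinu~\cite{bkms} derived this theorem from hyperline sequences, that is,
from the cyclic orders in which the pseudospheres meet the circles of the
arrangement. For each counting problem one then wants to know whether the
answer follows from these cyclic orders, or whether it depends on straightness.
Both cases occur. The upper bound theorem holds for all oriented matroids. On
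the other hand, every real hyperplane arrangement has a simplicial cell,
whereas Gu and Knauer~\cite{guknauer} have recently found an oriented matroid
without one.

One of the oldest problems of this kind is the $k$-set problem of Erd\H os,
Lov\'asz, Simmons and Straus~\cite{lovasz,elss}. It asks for the number of
$k$-element subsets of $n$ points in $\mathbb R^d$ that can be cut off by a
hyperplane. Dually, we have $n$ hemispheres in $\Sph^d$ with a common interior
point, and we count the cells or vertices of \term{level} $k$, which are those
lying outside exactly $k$ hemispheres. The whole arrangement has $O(n^d)$
faces, and the first task is to show that no single level contains a fixed
proportion of them.

For straight arrangements there are the bounds $O(n^{4/3})$ for
$d=2$~\cite{dey}, $O(n^{5/2})$ for $d=3$~\cite{sst} and $O(n^{4-1/18})$ for
$d=4$~\cite{sharir4}. In general dimension, a bound $O(n^{d-\eps})$ was reached
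through the work of B\'ar\'any, F\"uredi and Lov\'asz~\cite{bfl},
\v Zivaljevi\'c and Vre\'cica~\cite{zv}, and Alon, B\'ar\'any, F\"uredi and
Kleitman~\cite{abfk}. A version sensitive to $k$ is in~\cite{aacs}, and
Rubin~\cite{rubin} raised $\eps$ to the order $d^{-5}$. These proofs for general
$d$ use the coloured Tverberg theorem to find an additional line that pierces
many simplices of the configuration. An abstract oriented matroid offers no
ambient space in which to look for such a line. Accordingly, much less is known
about pseudospheres. Tamaki and Tokuyama~\cite{tt} extended the planar bound to
pseudolines. For pseudoplanes there are the bounds $O(n^{2.997})$ of
Chan~\cite{chan3} and $O(nk^{5/3})$ of Sharir and Ziv~\cite{sharirziv}, under
their respective definitions. For $d\ge4$ we know of no bound $o(n^d)$.

In this article we obtain a power saving for all oriented matroids. If $v_k$
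and $v_{\le 2k}$ count the vertices of level $k$ and of level at most $2k$ in a
simple arrangement of oriented pseudospheres in $\Sph^d$ that has a cell of
level $0$, then
\[
  v_k\;\le\;4\,k^{-\eps}\,v_{\le 2k},\qquad \eps=2^{-7d^3}.
\]
It follows that every acyclic oriented matroid of rank $d+1$ has
$O(n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil-\eps})$ $k$-sets. The displayed
inequality remains true if the level is replaced by the distance from an
arbitrary set of cells. Our $\eps$ is very small, and for halving hyperplanes
of point sets the exponents quoted above are better. What is new is the class
of arrangements, and a proof that needs neither an auxiliary line nor a
topological theorem.

The idea is to compare the vertices whose level is within $R$ of $k$ with those
in a window that is wider by a constant factor. From any vertex of the narrow
window we can walk towards the cell of level $0$, and the level drops at every
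step. After a few times $R$ steps we reach a cell whose $R$-neighbourhood
misses the narrow window. This neighbourhood, which we call a hole, contains at
least a constant times $R^d$ vertices. If there are many disjoint holes, the
wide window has noticeably more vertices than the narrow one, and repeating
this on all scales gives the power saving.

The difficulty is that a few holes might serve all vertices of the narrow
window, because a cell can have very many neighbours. We exclude this by moving
along hyperlines. Suppose that such moves hardly ever leave the narrow window.
Then $d$ successive moves of rapidly decreasing lengths show that a typical
vertex has a nearby hole in each of its $2^d$ orthants. A counting lemma for
sign vectors then forces the number of holes to be large.

Several ingredients have precedents. Chan~\cite{chan2,chan3} bounded levels of
curves and surfaces through the growth of windows of levels. The argument with
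holes is modelled on the annular decay of doubling measures in length
spaces~\cite{colding,buckley}; the doubling property fails here, and
Theorem~\ref{thm:expansion} replaces it. Lemma~\ref{lem:ball} is a version of
Welzl's lemma on balls in arrangements~\cite{welzl}, and Lemma~\ref{lem:free} is
the reverse Sauer inequality of Bollob\'as and Radcliffe~\cite{bollobas}. Our
surrounded vertices are relatives of the popular faces in~\cite{ams}, and we
count them by the sampling method of Clarkson and Shor~\cite{clarksonshor}.

Section~\ref{sec:moves} fixes the notation and introduces moves along
hyperlines. Levels are defined in Section~\ref{sec:levels}, where we also
estimate the size of a hole. Section~\ref{sec:surrounded} contains the main
step, Theorem~\ref{thm:expansion}, which does not refer to levels. In
Section~\ref{sec:growth} we state the Level Theorem and prove that windows
grow. Section~\ref{sec:iteration} completes the proof and derives the bound on
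$k$-sets. Degenerate and wild arrangements are treated in
Section~\ref{sec:wild}.

\section{Hyperline sequences and moves}
\label{sec:moves}

Here we collect the properties of oriented matroids that we need. Each of them
is easily seen for an arrangement of great spheres.

Let $d\ge2$, and let $\M$ be an oriented matroid of rank $d+1$ on a set $E$ of
$n\ge d+1$ elements. Before Section~\ref{sec:wild}, we assume that $\M$ is
\term{uniform}. This means that no $d+1$ pseudospheres of a representing
arrangement in $\Sph^d$ have a common point. The cells of the arrangement
correspond to the non-zero covectors $X\colon E\to\{+,-,0\}$. We write $X^0$ for
the set of zeros of $X$, and $X^-$ for the set of elements with sign $-$. The
\term{vertices} are the cocircuits, and the \term{topes} are the covectors
without zeros. We write $X\le Y$ if $Y$ agrees with $X$ outside $X^0$. The
composition $X\circ Y$ agrees with $X$ outside $X^0$ and with $Y$ on $X^0$.

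For covectors $X$ and $Y$, put
\[
  \Sep(X,Y)=\{e\in E\mid X(e)=-Y(e)\neq0\},\qquad \delta(X,Y)=|\Sep(X,Y)|.
\]
Throughout the paper, $q=n-d+1$. The following facts are standard,
see~\cite[Chapters 3 and 4]{bjorner}.
\begin{itemize}
\item[(M1)] Every vertex has exactly $d$ zeros. Every $d$-subset of $E$ is the
  zero set of exactly two vertices.
\item[(M2)] For every non-zero covector $Y$ there is a vertex $X\le Y$. If $X$
  is a vertex and $T$ is a tope, then $X\circ T$ is a tope.
\item[(M3)] Let $L\subset E$ with $|L|=d-1$. The $2q$ vertices that vanish on
  $L$ form a cyclic sequence $(X_a)_{a\in\mathbb Z/2q}$ with $X_{a+q}=-X_a$ and
  with the following property. If $e$ is the zero of $X_a$ outside $L$, then
  $e$ has one non-zero sign on all of $X_{a+1},\dots,X_{a+q-1}$, and the
  opposite sign on all of $X_{a-1},\dots,X_{a-q+1}$.
\item[(M4)] If $T,T'$ are topes with $\delta(T,T')=h$, then there are topes
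  $T=T_0,T_1,\dots,T_h=T'$ with $\delta(T_{i-1},T_i)=1$ for $i=1,\dots,h$.
\end{itemize}
The cyclic sequence in (M3) is the \term{hyperline} of $L$. It describes the
rank~2 contraction $\M/L$, and these cyclic orders are the data recorded in a
hyperline sequence~\cite{bkms}.

For a vertex $X$ and topes $T,T'$, a comparison of signs element by element
gives
\begin{align}
  \delta(X,T')&\le\delta(X,T)+\delta(T,T'),\label{eq:tri1}\\
  \delta(T,T')&\le\delta(X,T)+\delta(X,T')+d.\label{eq:tri2}
\end{align}

\begin{definition}
Let $X$ be a vertex, $e\in X^0$, $s\in\{+,-\}$ and $1\le t<q$. On the hyperline
of $X^0\setminus\{e\}$, advance from $X$ by $t$ positions in the direction in
which $e$ takes the sign $s$. We denote the resulting vertex by $X[e,s,t]$ and
say that it arises from $X$ by a \term{move of length $t$}. Its only zero
outside $X^0$ is the \term{entering element} of the move.
\end{definition}

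\begin{lemma}\label{lem:moves}
Moves have the following properties.
\begin{enumerate}
\item If $Y=X[e,s,t]$, then $Y(e)=s$. For fixed $X$, $e$ and $s$, the entering
  element determines $t$.
\item If $Y=X[e,s,t]$, then $|\delta(X,T)-\delta(Y,T)|\le t$ for every tope $T$.
\item Fix a vertex $Y$, an element $f\in Y^0$ and $t<q$. There are at most $2t$
  quadruples $(X,e,s,i)$ with $i\le t$ such that $Y=X[e,s,i]$ with entering
  element $f$. At most two of them have a prescribed element $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is contained in (M3).

For (2), let $f$ be the entering element. Let $F$ be the set of the $t-1$ zeros
outside $X^0\setminus\{e\}$ of the vertices strictly between $X$ and $Y$. By
(M3), $X$ and $Y$ agree outside $F\cup\{e,f\}$. Since $Y(f)=0$, we have
$\Sep(Y,T)\subset\Sep(X,T)\cup F\cup\{e\}$. Since $X(e)=0$, we also have
$\Sep(X,T)\subset\Sep(Y,T)\cup F\cup\{f\}$.

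In (3), the vertex $X$ is one of the at most $2t$ vertices within $t$ positions
of $Y$ on the hyperline of $Y^0\setminus\{f\}$. It determines $e$, then
$s=Y(e)$, and then $i$. A prescribed element $e$ outside $Y^0\setminus\{f\}$
vanishes at only two vertices of this hyperline.
\end{proof}

\section{Topes and levels}
\label{sec:levels}

The usual level of a cell is its distance from the positive tope. We shall use
only that the level changes slowly and that it can always be lowered. Both
properties hold for the distance from any set of topes, so we work in this
generality.

\begin{definition}
Let $\G$ be a non-empty set of topes. The \term{level} of a non-zero covector
$X$ with respect to $\G$ is
\[
  \ell(X)=\min_{G\in\G}\delta(X,G).
\]
We write $v_k$ for the number of vertices of level $k$, and $v_{\le k}$ for the
number of vertices of level at most $k$.
\end{definition}

The oriented matroid is \term{acyclic} if $(+,\dots,+)$ is a tope. If $\G$
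consists of this tope, then $\ell(X)=|X^-|$. The \term{$k$-sets} of an acyclic
oriented matroid are the sets $T^-$ of size $k$, where $T$ is a tope. For the
oriented matroid of a point set, these are the $k$-sets of the introduction.

\begin{lemma}\label{lem:level}
Let $X$ be a vertex.
\begin{enumerate}
\item A move of length $t$ changes the level by at most $t$.
\item For every tope $T$, we have
  $\ell(T)-\delta(X,T)-d\le\ell(X)\le\ell(T)+\delta(X,T)$.
\item For every integer $m$ with $0\le m\le\ell(X)$, there is a tope $T$ with
  $\ell(T)=m$ and $\delta(X,T)\le\ell(X)-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:moves}(2), and part (2) follows from
\eqref{eq:tri1} and~\eqref{eq:tri2}.

For (3), put $h=\ell(X)$ and choose $G\in\G$ with $\delta(X,G)=h$. The tope
$T_0=X\circ G$ satisfies $\delta(X,T_0)=0$ and $\delta(T_0,G)=h$. Join it to $G$
by a sequence $T_0,\dots,T_h=G$ as in (M4), and let $T=T_{h-m}$. Then
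$\ell(T)\le\delta(T,G)\le m$, and $\delta(X,T)\le h-m$ by~\eqref{eq:tri1}.
Finally, (2) gives $\ell(T)\ge h-\delta(X,T)\ge m$.
\end{proof}

The next lemma bounds the size of a hole from below.

\begin{lemma}\label{lem:ball}
Let $T$ be a tope, and let $R$ be an integer with $d\le R<q$. There are at
least $R^d/d^{2d}$ vertices $X$ with $\delta(X,T)\le R$.
\end{lemma}

\begin{proof}
Choose a vertex $X_0\le T$, with zeros $e_1,\dots,e_d$. There are $\binom Rd$
tuples $(t_1,\dots,t_d)$ of positive integers with sum at most $R$. For such a
tuple, put
\[
  X_i=X_{i-1}[e_i,+,t_i]\qquad(i=1,\dots,d),
\]
and let $f_i$ be the entering element of the $i$-th move. These moves are
defined, since $X_i$ has the zero set $\{f_1,\dots,f_i,e_{i+1},\dots,e_d\}$. By
Lemma~\ref{lem:moves}(2), $\delta(X_d,T)\le R$.

The vertex $X_d$ determines the set $\{f_1,\dots,f_d\}$. By
Lemma~\ref{lem:moves}(1), the ordered tuple $(f_1,\dots,f_d)$ determines
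$t_1,\dots,t_d$ one after the other. Hence each vertex is obtained at most $d!$
times. We conclude with $\binom Rd\ge(R/d)^d$ and $d!\le d^d$.
\end{proof}

\section{Surrounded vertices}
\label{sec:surrounded}

In this section, $\N$ is a set of topes, and $A$ is a set of vertices each of
which is within distance $\rho$ of some member of $\N$. In a cubic grid we would
have $|A|=O(\rho^d|\N|)$. This is false in general, since a single tope can have
arbitrarily many vertices. We show that the estimate does hold if moves seldom
lead out of $A$. First we prove it for vertices that have a nearby member of
$\N$ in every orthant. Then we show that at least half of the vertices of $A$
are of this kind.

\begin{definition}
A \term{request} of order $j$ at a vertex $X$ is a triple $(X,J,\sigma)$ with
$J\subset X^0$, $|J|=j$ and $\sigma\colon J\to\{+,-\}$. A tope $T\in\N$
\term{serves} this request \term{within $\rho$} if $T|_J=\sigma$ and
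$\delta(X,T)\le\rho$. The vertex $X$ is \term{$\rho$-surrounded} if each of the
$2^d$ requests of order $d$ at $X$ is served within $\rho$.
\end{definition}

Let $S$ be a finite set and $\C\subset\{+,-\}^S$. We call $J\subset S$
\term{free} in $\C$ if there is a sign vector on $S\setminus J$ all of whose
$2^{|J|}$ extensions to $S$ belong to $\C$. We include the short proof of the
following inequality from~\cite{bollobas}.

\begin{lemma}\label{lem:free}
At most $|\C|$ subsets of $S$ are free in $\C$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being clear. Choose $e\in S$.
Let $\C'$ consist of the sign vectors on $S\setminus\{e\}$ that have at least
one extension in $\C$, and let $\C''$ consist of those that have two. Then
$|\C|=|\C'|+|\C''|$. Let $J$ be free in $\C$. If $e\notin J$, then $J$ is free in
$\C'$. If $e\in J$, then $J\setminus\{e\}$ is free in $\C''$.
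\end{proof}

\begin{lemma}\label{lem:surrounded}
For $\rho\ge1$, the number of $\rho$-surrounded vertices is at most
$4(2^{d+1}\rho)^d|\N|$.
\end{lemma}

\begin{proof}
For each $\rho$-surrounded vertex $X$, choose topes $T_\sigma\in\N$ that serve
its $2^d$ requests of order $d$ within $\rho$. Put
$D(X)=\bigcup_\sigma\Sep(X,T_\sigma)$. This set is disjoint from $X^0$ and has at
most $2^d\rho$ elements.

Form a random set $S\subset E$ by taking each element independently with
probability $p=1/(2^{d+1}\rho)$. We say that $X$ survives if $X^0\subset S$ and
$D(X)\cap S=\emptyset$. This happens with probability
\[
  p^d(1-p)^{|D(X)|}\ge p^d\bigl(1-p|D(X)|\bigr)\ge p^d/2 .
\]
If $X$ survives, then all the topes $T_\sigma$ agree with $X$ on
$S\setminus X^0$. Hence $X^0$ is free in $\{T|_S\mid T\in\N\}$. By
Lemma~\ref{lem:free} and (M1), at most $2|\N|$ vertices survive, for every
choice of $S$. The claim follows by taking expectations.
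\end{proof}

From now on, we put
\[
  \mu=d\,2^{d+2}.
\]

\begin{theorem}\label{thm:expansion}
Let $\rho$ be a positive integer such that $\rho'=(\mu+1)^d\rho$ is smaller than
$q$. Let $\N$ be a set of topes, and let $A$ be a set of vertices such that for
every $X\in A$ there is some $T\in\N$ with $\delta(X,T)\le\rho$. Let $A^+$ be the
set of vertices outside $A$ that arise from a vertex of $A$ by a move of length
at most $\rho'$. Then
\[
  |A^+|>|A|/\mu\qquad\text{or}\qquad |A|\le 8\,(2^{d+1}\rho')^d\,|\N| .
\]
\end{theorem}

\begin{proof}
We may assume that $A\neq\emptyset$ and $|A^+|\le|A|/\mu$. For $0\le j\le d$, put
$\rho_j=(\mu+1)^j\rho$. At each vertex there are $N_j=\binom dj2^j$ requests of
order $j$, and
\begin{equation}\label{eq:N}
  (j+1)N_{j+1}=2(d-j)N_j\qquad(0\le j<d).
\end{equation}
A request of order $j$ at a vertex of $A$ is called \term{open} if it is not
served within $\rho_j$. For each of the other requests of order $j$ at vertices
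of $A$, we fix one tope that serves it within $\rho_j$. Let $B_j$ be the number
of open requests of order $j$, and let
\[
  \beta_j=\frac{B_j}{N_j|A|}
\]
be their proportion. By hypothesis, $\beta_0=0$. We claim that
\begin{equation}\label{eq:beta}
  \beta_{j+1}\le\beta_j+\frac2\mu\qquad(0\le j<d).
\end{equation}

Fix $j$ and put $t=\mu\rho_j$, so that $\rho_j+t=\rho_{j+1}\le\rho'<q$. We count
the quintuples $(X,J,\sigma,e,i)$ in which $(X,J,\sigma)$ is an open request of
order $j+1$, $e\in J$ and $1\le i\le t$. Their number is $(j+1)\,t\,B_{j+1}$.

To such a quintuple we assign the quadruple $(Y,J',\sigma',f)$, where
\[
  Y=X[e,\sigma(e),i],\qquad J'=J\setminus\{e\},\qquad\sigma'=\sigma|_{J'},
\]
and $f$ is the entering element of the move. Then $(Y,J',\sigma')$ is a request
of order $j$, and $f$ is one of the $d-j$ elements of $Y^0\setminus J'$. The
quintuple can be recovered from this quadruple together with
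$(X,e,\sigma(e),i)$. By Lemma~\ref{lem:moves}(3), each quadruple is therefore
assigned to at most $2t$ quintuples, and to at most two with a prescribed $e$.
There are three kinds of quadruples.
\begin{enumerate}
\item The vertex $Y$ is not in $A$. Then $Y\in A^+$. So there are at most
  $(d-j)N_j|A^+|$ such quadruples.
\item The vertex $Y$ is in $A$, and $(Y,J',\sigma')$ is open. There are at most
  $(d-j)B_j$ such quadruples.
\item The vertex $Y$ is in $A$, and $(Y,J',\sigma')$ is not open. There are at
  most $(d-j)N_j|A|$ such quadruples. Let $T$ be the tope that was fixed for
  $(Y,J',\sigma')$, and consider any quintuple $(X,J,\sigma,e,i)$ to which the
  quadruple is assigned. By Lemma~\ref{lem:moves}(2),
  $\delta(X,T)\le\rho_j+t=\rho_{j+1}$. Moreover, $T$ agrees with $\sigma$ on
  $J'$. Since $(X,J,\sigma)$ is open, $T$ cannot agree with $\sigma$ at $e$. As
  $Y(e)=\sigma(e)$, this means that $e\in\Sep(Y,T)$. Hence there are at most
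  $\rho_j$ choices for $e$, and the quadruple is assigned to at most $2\rho_j$
  quintuples.
\end{enumerate}
Adding up the three contributions, we obtain
\[
  (j+1)\,t\,B_{j+1}\le(d-j)\bigl(2tN_j|A^+|+2tB_j+2\rho_jN_j|A|\bigr).
\]
We divide by $(j+1)\,t\,N_{j+1}|A|$ and use~\eqref{eq:N}. This yields
\[
  \beta_{j+1}\le\frac{|A^+|}{|A|}+\beta_j+\frac{\rho_j}{t}\le\beta_j+\frac2\mu,
\]
which is~\eqref{eq:beta}.

It follows that $\beta_d\le2d/\mu=2^{-d-1}$, so $B_d\le|A|/2$. Every vertex of
$A$ that is not $\rho'$-surrounded has an open request of order $d$. Thus at
least $|A|/2$ vertices are $\rho'$-surrounded, and Lemma~\ref{lem:surrounded}
completes the proof.
\end{proof}

\section{The level theorem --- statement and growth step}
\label{sec:growth}

\begin{theorem}[Level Theorem]\label{thm:level}
Let $d\ge2$ and $\eps=2^{-7d^3}$. Let $\M$ be a uniform oriented matroid of rank
$d+1$ on $n$ elements, with levels taken with respect to any non-empty set $\G$
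of topes. For all integers $1\le R\le k\le n$, the number of vertices $X$ with
$|\ell(X)-k|\le R$ is at most
\[
  4\,(R/k)^{\eps}\,v_{\le2k}.
\]
In particular, $v_k\le4k^{-\eps}v_{\le2k}\le8\binom nd k^{-\eps}$.
\end{theorem}

We fix $k$ with $1\le k\le n$. The \term{window} $W(R)$ is the set of vertices
$X$ with $|\ell(X)-k|\le R$. Note that $|W(k)|=v_{\le2k}$. In this section we
compare two windows whose widths differ by the factor $K$, where
\[
  K=2^{4d^2}\qquad\text{and}\qquad\eta=2^{-6d^3}.
\]
From $d<2^d$ we get $\mu+1\le2^{2d+2}$. Since $d\ge2$, it follows that
\begin{align}
  8(\mu+1)^d&\le2^{2d^2+2d+3}\le K,\label{eq:K}\\
  8d^{2d}\bigl(7\cdot2^{d+1}(\mu+1)^d\bigr)^d
   &\le2^{2d^3+5d^2+4d+3}\le1/\eta.\label{eq:eta}
\end{align}
Clearly also $\mu\le1/\eta$.

\begin{lemma}\label{lem:growth}
If $R$ is an integer with $R\ge d$ and $KR\le k$, then
$|W(KR)|\ge(1+\eta)|W(R)|$.
\end{lemma}

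\begin{proof}
Put $A=W(R)$. We have to find $\eta|A|$ vertices in $W(KR)\setminus A$.

Let $\N$ be an inclusion-maximal set of topes of level $k-3R$ such that
$\delta(T,T')>3R$ for all distinct $T,T'\in\N$. Let $X\in A$. By
Lemma~\ref{lem:level}(3), there is a tope $T$ of level $k-3R$ with
$\delta(X,T)\le4R$. By maximality, there is some $T'\in\N$ with
$\delta(T,T')\le3R$. Hence $\delta(X,T')\le7R$ by~\eqref{eq:tri1}.

We apply Theorem~\ref{thm:expansion} with $\rho=7R$. This is allowed, because
$n\ge KR\ge8d$ and~\eqref{eq:K} give
\[
  \rho'=7(\mu+1)^dR\le\tfrac78KR\le\tfrac78n\le n-d<q .
\]
Since $R+\rho'\le KR$, Lemma~\ref{lem:level}(1) shows that
$A^+\subset W(KR)\setminus A$. If $|A^+|>|A|/\mu$, we are done. Otherwise,
\begin{equation}\label{eq:manyholes}
  |\N|\ge\frac{|A|}{8\bigl(7\cdot2^{d+1}(\mu+1)^d\bigr)^dR^d}.
\end{equation}

For $T\in\N$, let the hole $H(T)$ be the set of vertices $X$ with
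$\delta(X,T)\le R$. A vertex in both $H(T)$ and $H(T')$ would imply
$\delta(T,T')\le2R+d\le3R$, by~\eqref{eq:tri2}. So the holes are pairwise
disjoint. By Lemma~\ref{lem:level}(2), every $X\in H(T)$ satisfies
\[
  k-5R\le k-4R-d\le\ell(X)\le k-2R,
\]
and therefore $H(T)\subset W(KR)\setminus A$. By Lemma~\ref{lem:ball}, each hole
has at least $R^d/d^{2d}$ elements. Together with \eqref{eq:manyholes}
and~\eqref{eq:eta}, we obtain
\[
  |W(KR)\setminus A|\ge|\N|\,\frac{R^d}{d^{2d}}\ge\eta|A|. \qedhere
\]
\end{proof}

\section{The level theorem --- iteration and $k$-sets}
\label{sec:iteration}

We now apply Lemma~\ref{lem:growth} on all scales between $R$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
We have $4d^2\eps\le\eta$, and hence $K^\eps\le2^\eta\le1+\eta$. We also have
$d^\eps\le2$.

Suppose first that $d\le R\le k$. Let $m\ge0$ be the largest integer with
$K^mR\le k$. By $m$ applications of Lemma~\ref{lem:growth},
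\[
  v_{\le2k}=|W(k)|\ge|W(K^mR)|\ge(1+\eta)^m|W(R)| .
\]
Since $(k/R)^\eps<K^{(m+1)\eps}\le2(1+\eta)^m$, this gives
\begin{equation}\label{eq:window}
  |W(R)|\le2\,(R/k)^\eps\,v_{\le2k}\qquad(d\le R\le k).
\end{equation}
If $R<d\le k$, we use $W(R)\subset W(d)$, inequality~\eqref{eq:window} for $d$ in
place of $R$, and $d^\eps\le2R^\eps$. If $k<d$, then $(R/k)^\eps\ge1/2$, and the
claim follows from $W(R)\subset W(k)$.

The last assertion of the theorem is the case $R=1$, since there are
$2\binom nd$ vertices in all.
\end{proof}

For a point set in general position, the properties (M1)--(M4) are elementary.
Thus Theorem~\ref{thm:level} contains an elementary proof that $n$ such points
in $\mathbb R^d$ span only $O(n^{d-\eps})$ halving hyperplanes. Faces of higher
dimension are easily reduced to vertices.

\begin{corollary}\label{cor:faces}
In the situation of Theorem~\ref{thm:level}, there are at most
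$8\cdot3^d\,k^{-\eps}\,v_{\le2k}$ non-zero covectors of level $k$.
\end{corollary}

\begin{proof}
Let $Y$ have level $k$, and choose a vertex $X\le Y$. For every $G\in\G$ we have
$\Sep(X,G)\subset\Sep(Y,G)\subset\Sep(X,G)\cup X^0$. Hence
$k-d\le\ell(X)\le k$. For $k\ge d$, there are at most
$4(d/k)^\eps v_{\le2k}\le8k^{-\eps}v_{\le2k}$ such vertices, by
Theorem~\ref{thm:level}. For $k<d$, there are at most
$v_{\le k}\le2k^{-\eps}v_{\le2k}$. Each vertex lies below at most $3^d$
covectors.
\end{proof}

To obtain a bound that is sensitive to $k$, we need the estimate of Clarkson and
Shor~\cite{clarksonshor} for $v_{\le m}$. We repeat their argument to show that
it applies to oriented matroids. Here and below, the constants in the
$O$-notation depend only on $d$.

\begin{lemma}\label{lem:cs}
Let $\M$ be uniform and acyclic, and let $\ell(X)=|X^-|$. For $2\le m\le2n$, we
have $v_{\le m}=O(n^{\lfloor d/2\rfloor}m^{\lceil d/2\rceil})$.
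\end{lemma}

\begin{proof}
For $S\subset E$, let $u(S)$ be the number of vertices $X$ with $X^0\subset S$
and $X^-\cap S=\emptyset$. If $|S|\le d$, then $u(S)\le2$. If $|S|>d$, these
vertices restrict to distinct vertices of the positive tope of the uniform
oriented matroid $\M|_S$. The zero sets of the faces of that tope form a
simplicial $(d-1)$-sphere on at most $|S|$ elements
\cite[Section~4.3]{bjorner}, whose facets correspond to the vertices of the
tope. By Stanley's upper bound theorem~\cite{stanley}, a simplicial
$(d-1)$-sphere on $N$ elements has $O(N^{\lfloor d/2\rfloor})$ facets. So
$u(S)=O(1+|S|^{\lfloor d/2\rfloor})$ for all $S$.

Now take each element into $S$ independently with probability $p=1/m$. As
$pn\ge1/2$, the expected value of $u(S)$ is $O((pn)^{\lfloor d/2\rfloor})$. A
vertex of level at most $m$ is counted by $u(S)$ with probability at least
$p^d(1-p)^m\ge p^d/4$. Comparing the two estimates gives the claim.
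\end{proof}

Corollary~\ref{cor:faces} and Lemma~\ref{lem:cs} together give the following.

\begin{corollary}\label{cor:ksets}
Let $1\le k\le n$. A uniform acyclic oriented matroid of rank $d+1$ on $n$
elements has $O(n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil-\eps})$ covectors with
exactly $k$ negative entries, where $\eps=2^{-7d^3}$.
\end{corollary}

The hypothesis of acyclicity cannot be dropped. For a coneighbourly vector
configuration, the number of negative entries of a cocircuit takes at most two
values, see~\cite{streltsova}. Moreover, $\eps$ cannot be replaced by $1$, since
T\'oth~\cite{toth} constructed point sets with
$n^{d-1}e^{\Omega(\sqrt{\log n})}$ halving hyperplanes. We do not know whether
the best exponent $\eps$ for oriented matroids is at least an inverse polynomial
in $d$, as it is for point sets.

\section{Degenerate and wild arrangements}
\label{sec:wild}

This last section removes the assumptions of general position and of tameness.
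For topes, the number $\delta(T,T')$ is the Hamming distance of two sign vectors,
so it does not depend on the oriented matroid in which they are considered. This
allows us to pass to a perturbation.

\begin{theorem}\label{thm:general}
Let $d\ge2$ and $\eps=2^{-7d^3}$. Let $\M$ be any oriented matroid of rank $d+1$
on $n$ elements, without loops, and let $1\le k\le n$.
\begin{enumerate}
\item If $\M$ is acyclic, then it has
  $O(n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil-\eps})$ $k$-sets.
\item For every non-empty set $\G$ of topes, there are $O(n^dk^{-\eps})$ topes
  $T$ with $\min_{G\in\G}\delta(T,G)=k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every oriented matroid is the image of a uniform oriented matroid of the same
rank under a weak map~\cite[Section~7.7]{bjorner}. That is, there is a uniform
oriented matroid $\M'$ of rank $d+1$ on the same set such that for every signed
circuit $C'$ of $\M'$ there is a signed circuit $C\le C'$ of $\M$. (One obtains
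$\M'$ by replacing each element in turn by a lexicographic extension in general
position that starts with this element.)

A sign vector $T$ without zeros is a tope if and only if there is no signed
circuit $C\le T$. Hence every tope of $\M$ is a tope of $\M'$. Part (1) now
follows from Corollary~\ref{cor:ksets}, and part (2) follows from
Corollary~\ref{cor:faces}, both applied to $\M'$.
\end{proof}

Finally, it is shown in~\cite{bkms} that an arrangement of oriented embedded
spheres of codimension one in $\Sph^d$ has a hyperline sequence even if some of
the spheres are wild. The sides on which a vertex lies can be read off from the
cyclic order of any hyperline through it. Suppose that no $d+1$ of the $n$
spheres have a common point, and that some vertex lies on no negative side. The
associated oriented matroid is then uniform and acyclic. By
Corollary~\ref{cor:ksets}, such an arrangement also has only
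$O(n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil-\eps})$ vertices that lie on exactly
$k\ge1$ negative sides.

\end{document}
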